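\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[A short proof of a noncommutative weak type estimate]{A short proof of the noncommutative weak type $(1,1)$ estimate for Calder\'on-Zygmund operators with an $L_1$-integral condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lai and Xu on the maximal weak type $(1,1)$ of operator-valued truncated singular integrals under an $L_1$-integral condition. The bad function is left unsplit, and all its pieces are controlled by one operator norm bound that comes from positivity. The proof needs no mollification, lacunary reduction, square function or Hardy-Littlewood maximal inequality.
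\end{abstract}

\maketitle

\section{Introduction}

The singular integrals of Calder\'on and Zygmund \cite{CZ} are governed by the size and the regularity of their kernels. In this paper $K$ is a measurable complex function on $\{(x,y)\in\R^d\times\R^d:x\neq y\}$, not necessarily of convolution type, which obeys the size condition
\begin{equation}\label{size}
|K(x,y)|\le \frac{C_1}{|x-y|^{d}}.
\end{equation}
For scalar functions, the regularity needed for a weak type $(1,1)$ estimate is H\"ormander's condition \cite{Hormander}
\begin{equation}\label{hormander}
\sup_{y\in\R^d,\ v\ne0}\int_{|x-y|\ge2|v|}|K(x,y+v)-K(x,y)|\dif x<\infty .
\end{equation}

For operator-valued functions, the first weak type $(1,1)$ theorem is due to Parcet \cite{Parcet}. He treated Lipschitz kernels with a Calder\'on-Zygmund decomposition built on Cuculescu's projections \cite{Cuculescu}; see also \cite{Cadilhac}. Cadilhac, Conde-Alonso and Parcet \cite{CCP} found a better decomposition and reached an $L_2$ form of \eqref{hormander}. Hong, Lai and Xu \cite{HLX} used it to handle maximal truncations under a similar $L_2$ condition. Recently Hong, Wang, Wang and Xu \cite{HWWX} showed that \eqref{hormander} suffices for convolution kernels. They leave general kernels open, so their result does not contain the theorem considered here.

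For general kernels, Lai and Xu \cite{LX} introduced the following condition. Given a dyadic cube $Q$ and $m\ge1$, put
\begin{gather*}
\mathcal K_Q(x,y)=\frac1{|Q|}\int_{|v|\le\frac{\sqrt d}{2}\ell(Q)}|K(x,y+v)-K(x,y)|\dif v,\\
\mathcal H(m)=\sup_{Q\text{ dyadic}}\int_{2^m\sqrt d\,\ell(Q)\le|x-c(Q)|\le2^{m+1}\sqrt d\,\ell(Q)}\ \sup_{y\in Q}\mathcal K_Q(x,y)\dif x .
\end{gather*}
Their \emph{$L_1$-integral condition} is
\begin{equation}\label{L1}
H:=\sum_{m\ge1}\mathcal H(m)<\infty .
\end{equation}

Let $(\mM,\tau)$ be a von Neumann algebra with a normal semifinite faithful trace, and give $\mN=L_\infty(\R^d)\bar\otimes\mM$ the trace $\phi=\int\otimes\,\tau$. The spaces and norms used below are recalled in Appendix \ref{app}. By \eqref{size}, the truncated integrals
\[
T_\epsilon f(x)=\int_{|x-y|>\epsilon}K(x,y)f(y)\dif y,\qquad\epsilon>0,
\]
converge absolutely in $L_p(\mM)$ for $f\in L_p(\mN)$, $1\le p<\infty$. We give a new proof of the main result of \cite{LX}.

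\begin{theorem}[Lai and Xu]\label{main}
Let $K$ satisfy \eqref{size} and \eqref{L1}. Assume that for some $1<p_0<\infty$,
\begin{equation}\label{strong}
\norm{(T_\epsilon f)_{\epsilon>0}}_{L_{p_0}(\mN;\ell_\infty)}\le C_0\norm f_{p_0},\qquad f\in L_{p_0}(\mN).
\end{equation}
Then $\norm{(T_\epsilon f)_{\epsilon>0}}_{\Lambda_{1,\infty}(\mN;\ell_\infty)}\lesssim\norm f_1$ for all $f\in L_1(\mN)$. That is, for each $\lambda>0$ there is a projection $e\in\mN$ with
\begin{equation}\label{weak}
\sup_{\epsilon>0}\norm{e\,T_\epsilon f\,e}_\infty\le\lambda
\quad\text{and}\quad
\phi(e^\perp)\lesssim\lambda^{-1}\norm f_1 .
\end{equation}
\end{theorem}

The proof in \cite{LX} first passes to smooth lacunary truncations, by a reduction from \cite{HLX} which rests on Mei's Hardy-Littlewood maximal inequality \cite{Mei}. It then cuts the bad function into diagonal and off-diagonal parts, and cuts each of these again with a mollifier. The off-diagonal parts are estimated by a factorization of square functions and the Cauchy-Schwarz inequality.

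We replace these steps by one observation (Lemma \ref{key}). Let $b_Q$ be the whole bad function attached to a cube $Q$ at height $\lambda$, and let $k$ be a bounded real function on $Q$. Positivity bounds the \emph{operator norm} of $\int_Qk\,b_Q$ by a constant times $\lambda|Q|$ times the oscillation of $k$. The same bound, multiplied by the trace of the Cuculescu projection of $Q$, holds for the trace norm. The trace norm bound deals with the cubes outside the ball of truncation. The operator norm bound deals with the cubes that cross its boundary, because their total volume is at most a constant times that of the ball.

The other ingredients are known. The decomposition is that of \cite{CCP}, and the projection $\zeta$ of Section \ref{sec:proof} goes back to \cite{Parcet}. The idea of playing Cuculescu's upper bound against the trace of his projections appears, through H\"older's inequality for square functions, in \cite{CCP,HLX}, and again in \cite{LX}. Sorting cubes by their position relative to the ball of truncation is the classical scalar method; see Grafakos \cite{Grafakos}. Hong and Xu \cite{HX} combined positivity with a count of boundary cubes in their study of operator-valued ball averages. Lemma \ref{kernel} is in the spirit of Suzuki's comparison \cite{Suzuki} of the averaged and the classical H\"ormander conditions.

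Section \ref{sec:CZ} contains the decomposition and the key lemma. Section \ref{sec:red} reduces Theorem \ref{main} to real kernels and positive step functions, and Section \ref{sec:proof} settles that case. Only the basic facts in Appendix \ref{app} are taken for granted.

\medskip
\noindent\textbf{Notation}
\begin{itemize}
\item $\mQ_n$: the half-open dyadic cubes of side length $2^{-n}$.
\item $\ell(Q)$, $c(Q)$, $|Q|$, $\hQ$: the side length, center, volume and dyadic parent of $Q$.
\item $h_Q$: the mean $|Q|^{-1}\int_Qh$ of a scalar or operator-valued function $h$.
\item $\norm\cdot_p$: the norm of $L_p(\mM)$ or $L_p(\mN)$, according to context.
\item Step function: a finite sum $\sum a_Q\chi_Q$ with all cubes in one $\mQ_N$ and $a_Q\in\mM\cap L_1(\mM)$.
\item $X\lesssim Y$: $X\le CY$, where $C$ depends only on $d$, $p_0$, $C_0$, $C_1$ and $H$.
\end{itemize}

\section{Noncommutative Calder\'on-Zygmund decomposition}\label{sec:CZ}

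Throughout this section we fix $\lambda>0$ and a positive step function $f$, constant on the cubes of $\mQ_N$.

\subsection{Cuculescu's construction}

Since $\norm{f_Q}_\infty\le|Q|^{-1}\int\norm{f(y)}_\infty\dif y$, there is $n_0<N$ such that $f_Q\le\lambda$ for all $Q\in\mQ_{n_0}$. Put $q_Q=1$ for these cubes. For $Q\in\mQ_n$ and $n=n_0+1,\dots,N$, define recursively
\[
p_Q=\chi_{(\lambda,\infty)}(q_{\hQ}f_Qq_{\hQ}),\qquad q_Q=q_{\hQ}-p_Q .
\]
Then $p_Q\le q_{\hQ}$, so $q_Q$ is a projection. The spectral theorem gives
\begin{equation}\label{cuc}
q_{\hQ}f_Qq_{\hQ}=p_Qf_Qp_Q+q_Qf_Qq_Q,\qquad p_Qf_Qp_Q\ge\lambda p_Q,\qquad q_Qf_Qq_Q\le\lambda .
\end{equation}
As $f_Q\le2^df_{\hQ}$ and $q_{\hQ}f_{\hQ}q_{\hQ}\le\lambda$, we also have
\begin{equation}\label{parent}
q_{\hQ}f_Qq_{\hQ}\le2^d\lambda .
\end{equation}
Let $\mB$ be the set of cubes with $p_Q\neq0$. It is finite, because $p_Q=0$ whenever $f_Q=0$.

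\subsection{The decomposition and the key lemma}

For $Q\in\mB$ set
\[
b_Q=\big(q_{\hQ}(f-f_Q)q_{\hQ}-q_Q(f-f_Q)q_Q\big)\chi_Q ,
\]
and let $b=\sum_{Q\in\mB}b_Q$ and $g=f-b$. This is the decomposition of \cite{CCP}. We include the short proof of its properties.

\begin{lemma}\label{CZD}
The following hold.
\begin{enumerate}[(i)]
\item $0\le g\le2^d\lambda$ and $\norm g_1=\norm f_1$.
\item $\lambda\sum_{Q\in\mB}|Q|\,\tau(p_Q)\le\norm f_1$.
\item $p_Q^\perp b_Qp_Q^\perp=0$ for each $Q\in\mB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $y\in\R^d$ and let $Q_n\in\mQ_n$ contain $y$. Since $q_{Q_{n_0}}=1$,
\[
f(y)=q_{Q_N}f(y)q_{Q_N}+\sum_{n=n_0+1}^N\big(q_{Q_{n-1}}f(y)q_{Q_{n-1}}-q_{Q_n}f(y)q_{Q_n}\big).
\]
The $n$-th summand is zero if $Q_n\notin\mB$. Otherwise it equals $b_{Q_n}(y)+p_{Q_n}f_{Q_n}p_{Q_n}$, by \eqref{cuc}. As $f(y)=f_{Q_N}$, we get
\[
g(y)=q_{Q_N}f_{Q_N}q_{Q_N}+\sum_{n=n_0+1}^Np_{Q_n}f_{Q_n}p_{Q_n}.
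\]
These terms live on mutually orthogonal projections, and each lies between $0$ and $2^d\lambda$ by \eqref{cuc} and \eqref{parent}. Hence $0\le g\le2^d\lambda$. Every $b_Q$ has integral zero, so $\phi(g)=\phi(f)$, and (i) follows. The same formula and \eqref{cuc} give $g\ge\lambda\sum_{Q\in\mB}p_Q\chi_Q$, and taking traces proves (ii). Finally, (iii) holds because $p_Q^\perp q_{\hQ}=q_Q=p_Q^\perp q_Q$.
\end{proof}

The next lemma is the only estimate we need for the bad function.

\begin{lemma}\label{key}
Let $Q\in\mB$, let $k\in L_\infty(Q)$ be real, and put $\omega=\norm{k-k_Q}_{L_\infty(Q)}$. Then $B=\int_Qk(y)b_Q(y)\dif y$ is self-adjoint, and
\[
\norm B_\infty\le2^{d+1}\lambda|Q|\,\omega,\qquad
\norm B_1\le2^{d+1}\lambda|Q|\,\tau(p_Q)\,\omega .
\]
\end{lemma}

\begin{proof}
Consider the self-adjoint operator
\[
A=\int_Q(k(y)-k_Q)\,q_{\hQ}f(y)q_{\hQ}\dif y .
\]
Since $q_{\hQ}f(y)q_{\hQ}\ge0$, \eqref{parent} gives $\pm A\le\omega|Q|\,q_{\hQ}f_Qq_{\hQ}\le2^d\lambda|Q|\omega$. Thus $\norm A_\infty\le2^d\lambda|Q|\omega$. From $\int_Qk\,(f-f_Q)=\int_Q(k-k_Q)f$ and $q_{\hQ}=p_Q+q_Q$ we obtain
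\[
B=A-q_QAq_Q=p_QA+q_QAp_Q .
\]
Therefore $B=B^*$, $\norm B_\infty\le2\norm A_\infty$ and $\norm B_1\le2\tau(p_Q)\norm A_\infty$.
\end{proof}

\section{Two reductions}\label{sec:red}

Both reductions are routine. They use the fact that, for projections $e_j$ and $e=\bigwedge_je_j$,
\begin{equation}\label{meet}
\norm{eze}_\infty\le\norm{e_jze_j}_\infty\quad\text{and}\quad\phi(e^\perp)\le\sum_j\phi(e_j^\perp).
\end{equation}
In particular, estimates of the form \eqref{weak} can be added, at the cost of a constant.

\medskip
\textbf{Step 1: real kernels.}
As in \cite{HLX}, note that $\operatorname{Re}K$ and $\operatorname{Im}K$ satisfy \eqref{size} and \eqref{L1}. They also satisfy \eqref{strong}, because the truncations of $\overline K$ are the maps $f\mapsto(T_\epsilon(f^*))^*$ and the norm of $L_{p_0}(\mN;\ell_\infty)$ is invariant under adjoints. So we may take $K$ real.

\medskip
\textbf{Step 2: positive step functions.}
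Suppose that \eqref{weak} holds for positive step functions. It then holds for all step functions, by splitting the real and imaginary parts into positive and negative parts. Given $f\in L_1(\mN)$, choose step functions $s_j$ with $s_0=0$ and $\norm{f-s_j}_1\le4^{-j}\norm f_1$. For $j\ge1$, apply \eqref{weak} to $s_j-s_{j-1}$ at height $2^{-j}\lambda$, and let $e$ be the infimum of the resulting projections. By \eqref{meet},
\[
\sup_{j,\epsilon}\norm{e\,T_\epsilon s_j\,e}_\infty\le\lambda,\qquad
\phi(e^\perp)\lesssim\sum_{j\ge1}2^j\lambda^{-1}4^{-j}\norm f_1=\lambda^{-1}\norm f_1 .
\]
By \eqref{size}, $\norm{T_\epsilon(f-s_j)(x)}_1\le C_1\epsilon^{-d}\norm{f-s_j}_1$ for all $x$. Hence $\chi_E\,e\,T_\epsilon s_j\,e\to\chi_E\,e\,T_\epsilon f\,e$ in $L_1(\mN)$ for each ball $E$. Operator norm bounds survive $L_1$ limits, so \eqref{weak} holds for $f$.

\medskip
After rescaling $\lambda$, Theorem \ref{main} is therefore a consequence of the following statement.

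\begin{theorem}\label{second}
Let $K$ be real and satisfy \eqref{size}, \eqref{L1} and \eqref{strong}. For every positive step function $f$ and every $\lambda>0$, there is a projection $e\in\mN$ with
\[
\sup_{\epsilon>0}\norm{e\,T_\epsilon f\,e}_\infty\lesssim\lambda
\quad\text{and}\quad\phi(e^\perp)\lesssim\lambda^{-1}\norm f_1 .
\]
\end{theorem}

\section{The proof of Theorem \ref{second}}\label{sec:proof}

Write $f=g+b$ as in Section \ref{sec:CZ}. We construct projections $e_1$ and $e_2$ such that
\begin{align}
\sup_{\epsilon>0}\norm{e_1T_\epsilon g\,e_1}_\infty\lesssim\lambda,\qquad\phi(e_1^\perp)&\lesssim\lambda^{-1}\norm f_1,\label{good}\\
\sup_{\epsilon>0}\norm{e_2T_\epsilon b\,e_2}_\infty\lesssim\lambda,\qquad\phi(e_2^\perp)&\lesssim\lambda^{-1}\norm f_1.\label{bad}
\end{align}
By \eqref{meet}, the theorem then holds with $e=e_1\wedge e_2$.

\subsection{Estimate for the good function}

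Each $T_\epsilon g$ is self-adjoint. By \eqref{strong} and \eqref{majorant}, there is $a\ge0$ with $\norm a_{p_0}\lesssim\norm g_{p_0}$ and $\pm T_\epsilon g\le a$ for all $\epsilon$. Take $e_1=\chi_{[0,\lambda]}(a)$. Then $\pm e_1T_\epsilon g\,e_1\le\lambda$, and Chebyshev's inequality with Lemma \ref{CZD}(i) gives
\[
\phi(e_1^\perp)\le\lambda^{-p_0}\norm a_{p_0}^{p_0}\lesssim\lambda^{-p_0}\norm g_\infty^{p_0-1}\norm g_1\lesssim\lambda^{-1}\norm f_1 .
\]
This is \eqref{good}.

\subsection{Estimate for the bad function}

For a dyadic cube $Q$, let
\[
Q^*=\{x:|x-c(\hQ)|<4\sqrt d\,\ell(Q)\}.
\]
For $Q\in\mB$ and $x\notin Q^*$, write $Tb_Q(x)=\int_QK(x,y)b_Q(y)\dif y$. Define
\[
\zeta(x)=\Big(\bigvee_{Q\in\mB:\ x\in Q^*}p_Q\Big)^\perp,\qquad
F(x)=\sum_{Q\in\mB:\ x\notin Q^*}|Tb_Q(x)| .
\]
Neither depends on $\epsilon$. Lemma \ref{CZD}(ii) yields
\[
\phi(\zeta^\perp)\le\sum_{Q\in\mB}|Q^*|\,\tau(p_Q)\lesssim\lambda^{-1}\norm f_1 .
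\]
We shall show that, with a constant $C$ depending only on $d$ and $C_1$,
\begin{gather}
\norm F_1\lesssim\norm f_1,\label{F}\\
\pm\,\zeta\,T_\epsilon b\,\zeta\le\zeta F\zeta+C\lambda\qquad\text{for all }\epsilon>0.\label{dom}
\end{gather}
These imply \eqref{bad} with $e_2=\zeta\wedge\chi_{[0,\lambda]}(F)$. Indeed, $\pm e_2T_\epsilon b\,e_2\le(1+C)\lambda$ by \eqref{dom}, while $\phi(e_2^\perp)\le\phi(\zeta^\perp)+\lambda^{-1}\norm F_1\lesssim\lambda^{-1}\norm f_1$ by \eqref{F}.

The regularity of $K$ enters only through the next lemma.

\begin{lemma}\label{kernel}
For a dyadic cube $Q$ and $x\notin Q^*$, put
\[
\omega_Q(x)=\Big\|K(x,\cdot)-\frac1{|Q|}\int_QK(x,z)\dif z\Big\|_{L_\infty(Q)} .
\]
Then $\int_{\R^d\setminus Q^*}\omega_Q(x)\dif x\le2^dH$.
\end{lemma}

\begin{proof}
Any $y,z\in Q$ satisfy $|z-y|\le\sqrt d\,\ell(Q)=\frac{\sqrt d}2\ell(\hQ)$. So for $y\in Q$,
\[
\frac1{|Q|}\int_Q|K(x,z)-K(x,y)|\dif z\le2^d\,\mathcal K_{\hQ}(x,y),
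\]
and hence $\omega_Q(x)\le2^d\sup_{y\in\hQ}\mathcal K_{\hQ}(x,y)$. The set $\R^d\setminus Q^*=\{x:|x-c(\hQ)|\ge2\sqrt d\,\ell(\hQ)\}$ is the union over $m\ge1$ of the annuli around $\hQ$ which define $\mathcal H(m)$. Summing over $m$ gives the claim.
\end{proof}

\subsubsection{The proof of \eqref{F}}

Apply the trace norm bound of Lemma \ref{key} with $k=K(x,\cdot)$, then Lemma \ref{kernel} and Lemma \ref{CZD}(ii):
\[
\norm F_1\le2^{d+1}\lambda\sum_{Q\in\mB}|Q|\,\tau(p_Q)\int_{\R^d\setminus Q^*}\omega_Q(x)\dif x\le2^{2d+1}H\norm f_1 .
\]

\subsubsection{The proof of \eqref{dom}}

Fix $x$ and $\epsilon$, and let $D=\{y:|x-y|\le\epsilon\}$. If $Q\in\mB$ and $x\in Q^*$, then $\zeta(x)\le p_Q^\perp$, so $\zeta(x)T_\epsilon b_Q(x)\zeta(x)=0$ by Lemma \ref{CZD}(iii). The cubes $Q\in\mB$ with $x\notin Q^*$ are of three kinds.

\smallskip
(a) \emph{$Q\subset D$.} Then $T_\epsilon b_Q(x)=0$.

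\smallskip
(b) \emph{$Q\cap D=\emptyset$.} Then $T_\epsilon b_Q(x)=Tb_Q(x)$. This operator is self-adjoint, so it lies between $-|Tb_Q(x)|$ and $|Tb_Q(x)|$. The sum over these cubes thus lies between $-F(x)$ and $F(x)$.

\smallskip
(c) \emph{$Q$ meets both $D$ and its complement.} Let $\mathcal C$ be the set of these cubes. The function $k=K(x,\cdot)\chi_{\R^d\setminus D}$ is bounded by $C_1\epsilon^{-d}$. So the operator norm bound of Lemma \ref{key} gives
\begin{equation}\label{cross}
\Big\|\sum_{Q\in\mathcal C}T_\epsilon b_Q(x)\Big\|_\infty\le2^{d+2}C_1\lambda\,\epsilon^{-d}\sum_{Q\in\mathcal C}|Q| .
\end{equation}
Let $Q\in\mathcal C\cap\mQ_n$, and let $r_n=\sqrt d\,2^{-n}$ be its diameter. A point $y\in Q\cap D$ satisfies
\[
\epsilon\ge|x-y|\ge|x-c(\hQ)|-|y-c(\hQ)|\ge4r_n-r_n,
\]
so $r_n\le\epsilon$. Moreover $Q$ is contained in the shell $\{y:\epsilon-r_n\le|x-y|\le\epsilon+r_n\}$. The volume of this shell is at most $c_d\,\epsilon^{d-1}r_n$, with $c_d$ depending only on $d$. The cubes of $\mQ_n$ are disjoint, and therefore
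\[
\sum_{Q\in\mathcal C}|Q|\le c_d\,\epsilon^{d-1}\sum_{n:\ r_n\le\epsilon}r_n\le2c_d\,\epsilon^d .
\]
By \eqref{cross}, the cubes of $\mathcal C$ contribute a self-adjoint operator of norm at most $C\lambda$.

\smallskip
Adding the three contributions and compressing by $\zeta(x)$ proves \eqref{dom}. Theorem \ref{second}, and with it Theorem \ref{main}, is proved. \qed

\begin{remark}
The proof shows that \eqref{L1} can be replaced in Theorem \ref{main} by its consequence $\sup_Q\int_{\R^d\setminus Q^*}\omega_Q(x)\dif x<\infty$. This is a H\"ormander condition with the supremum over $y\in Q$ inside the integral. The argument does not decide whether \eqref{hormander} alone suffices for nonconvolution kernels.
\end{remark}

\appendix
\section{Noncommutative $L_p$ spaces}\label{app}

\subsection{Noncommutative $L_p$ spaces}

We refer to \cite{PX} for the following facts. For $1\le p<\infty$, the space $L_p(\mM)$ has norm $\norm z_p=\tau(|z|^p)^{1/p}$, where $|z|=(z^*z)^{1/2}$, and $L_\infty(\mM)=\mM$. One has $L_p(\mN)=L_p(\R^d;L_p(\mM))$ for $p<\infty$, and step functions are dense in $L_1(\mN)$.

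Besides H\"older's inequality and the subadditivity of the trace on projections, we use Chebyshev's inequality: $\phi(\chi_{(\lambda,\infty)}(a))\le\lambda^{-p}\norm a_p^p$ for $a\ge0$. We also use that $\{z\in L_1(\mN):\norm z_\infty\le\lambda\}$ is closed in $L_1(\mN)$. This holds because $\norm z_\infty$ is the supremum of $|\phi(zw)|$ over $w\in\mN\cap L_1(\mN)$ with $\norm w_1\le1$.

\subsection{Noncommutative maximal norms}

Following Pisier \cite{Pisier} and Junge \cite{Junge}, the norm of a family $z=(z_\epsilon)_{\epsilon>0}$ in $L_p(\mN;\ell_\infty)$ is the infimum of $\norm u_{2p}\norm v_{2p}$ over all factorizations $z_\epsilon=uy_\epsilon v$ with $\norm{y_\epsilon}_\infty\le1$. It is a norm, and it is visibly invariant under adjoints. If every $z_\epsilon$ is self-adjoint, there is $a\ge0$ such that
\begin{equation}\label{majorant}
\pm z_\epsilon\le a\quad\text{for all }\epsilon>0,\qquad\norm a_p\le2\norm z_{L_p(\mN;\ell_\infty)} .
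\end{equation}
To see this, choose a factorization with $\norm u_{2p}^2=\norm v_{2p}^2\le2\norm z_{L_p(\mN;\ell_\infty)}$. Expanding $|y_\epsilon^*u^*\mp v|^2\ge0$ shows that $a=\frac12(uu^*+v^*v)$ works.

The weak maximal quasi-norm is
\[
\norm z_{\Lambda_{1,\infty}(\mN;\ell_\infty)}=\sup_{\lambda>0}\,\lambda\inf\Big\{\phi(e^\perp):e\in\mN\text{ a projection},\ \sup_{\epsilon>0}\norm{ez_\epsilon e}_\infty\le\lambda\Big\}.
\]

\end{document}
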